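# Planar Visibility Counting: Faster Approximation and Exact Answers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ disjoint segments in the plane whose visibility graph has $m$ edges. Gudmundsson and Morin (2010) showed that, with space $k$ for any $m\le k\le m^2$, the number of segments visible from a query point can be 2-approximated in time roughly $(m^2/k)^{1/2}$. Later work lowered the exponent to $1/3$. We obtain a $(1+\delta)$-approximation with exponent $1/4$, using the same space and preprocessing time. We also give a $(1+\delta)$-approximation with subquadratic space and sublinear query time, however large $m$ is.

We then show that the exact count can be found in roughly $(m^2/k)^{1/2}$ worst-case time over the whole range of $k$. The preprocessing takes roughly $m\sqrt k$ time. A reduction from Boolean matrix multiplication shows that this is conditionally optimal for combinatorial algorithms whenever $k\ge m^{1+\Omega(1)}$.

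## 1 Introduction

Throughout, $S$ is a set of $n\ge2$ pairwise disjoint closed segments in $\mathbb R^2$. A point is *free* if it lies on none of them. Two points *see* each other if the open segment between them misses every element of $S$. A point sees a segment if it sees one of its points. We write $m_p$ for the number of segments seen by $p$, and study two data structure problems.

**Problem 1 (Approximate counting).** Given a free point $p$, return $m'_p$ with $|m'_p-m_p|\le\delta m_p$.

**Problem 2 (Exact counting).** Given a free point $p$, return $m_p$.

Both are difficult because $p$ may see one segment through many separate gaps. Counting visible portions is a range searching problem, but counting segments requires knowing which portions belong together.

### 1.1 Visibility Graphs and Conventions

The *visibility graph* joins two segment endpoints if they see each other or belong to the same segment. It has $m$ edges, where $n\le m\le 2n^2$. Including the segments as edges changes $m$ by only a constant factor.

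We write $O_\epsilon(f)$ for $O(fn^\epsilon)$, where $\epsilon>0$ is an arbitrarily small constant, and $\tilde O(f)$ for $O(f\log^{O(1)}n)$. *High probability* means at least $1-n^{-c}$ for any chosen constant $c$. We use the real RAM and handle infinitesimals symbolically. Construction times are expected.

*General position* means that no three of the endpoints and the query point are collinear. We assume it for Problem 1 only.

### 1.2 Previous Work

Fischer et al. [9] solve Problem 2 with $O(m^2)$ space and logarithmic query time, and give smaller structures with additive error. Gudmundsson and Morin [11, Corollary 1] refine a triangle covering of Suri and O'Rourke [16] to obtain a 2-approximation. For $m\le k\le m^2$, their structure has size and construction time $O_\epsilon(k)$ and query time $O_\epsilon((m^2/k)^{1/2})$.

Alipour, Ghodsi and Jafari [4] compute small views explicitly and use sampling for large ones. For fixed $\delta$, they give a $(1+\delta)$-approximation with space $O(k)$ and query time $\tilde O((m^2/k)^{1/3})$. Their journal version [5] gives the factor $2+\delta$ at this tradeoff. It also gives the factor $3/2+\delta$ with $O(n^2)$ space and $\tilde O(\sqrt n)$ query time.

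A preprint of Alipour [3] states an exact solution with expected space $O_\epsilon(k)$, expected query time $O_\epsilon(m/\sqrt k)$ and construction time $O_\epsilon(m\sqrt k)$. It stores the count at one point in each cell of a cutting, then tests each segment whose visibility may differ at the query point. For these tests it quotes a structure of size $O_\epsilon(n^2)$ with expected query time $O(n^\epsilon)$. That space is not included in the stated bound. Thus, even granting the quoted result for every query, the argument covers only $k\ge n^2$. For $m=O(n)$ it saves nothing over [9]. The preprint also asks whether the construction time can be reduced to that of [11].

### 1.3 New Results

#### 1.3.1 Visibility Counting: Relative Approximation

For fixed $\delta$ and any $m\le k\le m^2$, Theorem 3 solves Problem 1 with size and construction time $O_\epsilon(k)$ and query time
$$O_\epsilon\big((m^2/k)^{1/4}\big).$$
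This is the square root of the query time in [11]. Proposition 1 shows that a polynomial improvement would speed up a special case of Hopcroft's problem.

All of the relative approximations above need $\Omega(n^2)$ space in the worst case. Theorem 4 allows any space $n\le k\le n^2$, and its query time is sublinear whenever $k\ge n^{1+\Omega(1)}$. For example, space $O_\epsilon(n^{8/5})$ gives query time $O_\epsilon(n^{3/5})$.

#### 1.3.2 Visibility Counting: Exact Answers

For every $m\le k\le m^2$, Theorem 5 solves Problem 2 with size $\tilde O(k)$, worst-case query time $\tilde O(m/\sqrt k)$ and construction time $\tilde O(m\sqrt k)$. We keep the outer scheme of [3], but perform all the visibility tests of a query together. This removes the need for the quoted testing structure.

Proposition 2 shows that a better space/query tradeoff would improve halfplane range counting. Proposition 3 answers the question of [3] negatively for combinatorial algorithms, unless they can multiply Boolean matrices in truly subcubic time.

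Section 2 develops the covering that we use, Section 3 contains the data structures and reductions, and Section 4 lists what remains open.

## 2 A Colored Covering

We use a version of the covering of [11, 16], organized by endpoints and extended to degenerate positions.

Fix a free point $p$. The directions in which $p$ sees an endpoint cut the circle of directions into open arcs, called *sectors*. If a ray from $p$ hits nothing, or first hits a segment at an interior point, then all nearby rays do the same. So either all rays of a sector first hit the same segment, called its *color*, or they all hit nothing. The same argument shows that $p$ sees at least one endpoint. We orient sectors counterclockwise, so that each *starts* at a visible endpoint.

Say that $p$ sees $s$ *end-on* if it lies on the line of $s$ and sees an endpoint of $s$. If $p$ sees an endpoint of $s$ from off this line, it also sees nearby interior points of $s$. Hence $p$ sees $s$ exactly when $s$ is the color of a sector or is seen end-on.

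To find the color of the sector starting at $v$, follow the closed ray from $v$ directed away from $p$. The color is the first segment met that has a point strictly to the left of the directed line $pv$. It depends only on $v$ and the direction of $pv$.

For each endpoint $v$, draw the full lines joining $v$ to its neighbors in the visibility graph. They cut the set of free points that see $v$ into $O(\deg v)$ relatively open convex *pieces* with *apex* $v$. Each piece is a segment, a ray, an unbounded wedge, or a triangle whose *base* lies on an element of $S$.

As $p$ moves within a piece, the color of the sector starting at $v$ is constant. This is clear for one-dimensional pieces. For two-dimensional pieces, the segment containing $v$ stays on one side of $pv$. The ray directed away from $p$ stays in the opposite open wedge, where $v$ sees no endpoint.

Give each piece this color, and discard the pieces without one. For each endpoint $v$ of each segment $s$, also add a piece of color $s$ and apex $v$, consisting of the points that see $s$ end-on at $v$. Call the resulting multiset $C$. Let $c_s(p)$ be the number of pieces of color $s$ that contain $p$.

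**Lemma 1.** *We have $|C|=O(m)$. A free point $p$ sees $s$ if and only if $c_s(p)>0$. Moreover, $\sum_s c_s(p)\le 2m_p$.*

*Proof.* The size bound follows by summing degrees. The pieces containing $p$ correspond to its colored sectors and to the segments it sees end-on, which gives the second claim.

For the third, charge each piece containing $p$ to the visible segment that contains its apex. A segment seen end-on has one visible endpoint, which accounts for at most two charges. Any other segment receives at most one charge per endpoint. ∎

A *step* takes a point and a direction. It returns the color of the sector immediately counterclockwise of that direction, and the endpoint at which this sector ends.

**Lemma 2.**

1. *For $n\le k\le n^2$, a structure of size and construction time $O_\epsilon(k)$ supports ray shooting and steps in $O_\epsilon(n/\sqrt k)$ expected time.*
2. *The covering $C$ can be computed in $\tilde O(m)$ time in general position, and in $O_\epsilon(m^{4/3})$ time in any position.*

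*Proof.* Ray shooting has these bounds by [2]. So does ray sweeping, which finds the angularly first endpoint in a triangle or wedge, as seen from its apex [11, proof of Lemma 2].

To perform a step, shoot an infinitesimally rotated ray. Then sweep the triangle formed by the point, the hit point and the counterclockwise end of the segment hit. If nothing is hit, sweep unbounded wedges instead. A segment that enters the swept region does so first at an endpoint, so this finds the end of the sector.

In general position, $C$ can be read from the visibility graph and the extensions of its edges, which take $O(m+n\log n)$ time to compute [10, 11]. In any position, stepping around every endpoint finds the graph, and $O(1)$ further ray shots determine each piece and its color. These are $O(m)$ operations. Apply part 1 with $k=\min\{n^2,m^{4/3}\}$. ∎

The next lemma lets many visibility tests share their work. Without looking at the rest of $S$, we can confine any chosen colors to essentially disjoint sets of directions.

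**Lemma 3.** *Given a free point $p$ and $T\subseteq S$, we can compute in $\tilde O(|T|)$ time a family of $O(|T|)$ closed arcs of directions, colored by elements of $T$, such that:*

1. *every direction lies in at most three arcs, and*
2. *if a piece of color $s\in T$ contains $p$, then the direction from $p$ to its apex lies in an arc of color $s$.*

*Proof.* Compute the sectors of $p$ with respect to $T$ alone, by a rotational sweep [16]. Take the closures of the colored sectors. For each segment seen end-on with respect to $T$, add its direction as a one-point arc. Property 1 is immediate.

Deleting obstacles preserves visibility. So a sector of color $s\in T$ with respect to $S$ lies inside a sector of color $s$ with respect to $T$. Likewise, a segment of $T$ seen end-on remains so. This proves property 2. ∎

## 3 Applications

We use the following known results.

**Theorem 1.** *Let $N=n^{O(1)}$ and $k\ge N$.*

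1. *[1; 11, Theorem 1] Any $N$ possibly unbounded triangles can be stored with size and construction time $O_\epsilon(k)$, so that those containing a query point can be counted in $O_\epsilon(1+N/\sqrt k)$ time and then listed in constant time each.*
2. *[13, 1] Any $N$ points can be stored with size $\tilde O(k)$ and construction time $\tilde O(k+N^{1+\epsilon})$, so that the $t$ points in a query triangle can be listed in $\tilde O(1+N/\sqrt k+t)$ time.*
3. *[17, 14] In general position, $S$ can be stored with size $O(m)$ and construction time $\tilde O(m)$, so that the visibility polygon of $p$ can be computed in $O(m_p\log n)$ time.*

**Theorem 2 (Chazelle [7]).** *There is a constant $\rho>1$ such that, for any multiset of $N$ lines and any $1\le r\le N$, one can build in $O(Nr)$ time a tree of closed, possibly unbounded, triangular cells with the following properties. The root is the plane, the depth is $\lceil\log_\rho r\rceil$, and each internal cell is tiled by its $O(1)$ children. Level $i$ has $O(\rho^{2i})$ cells. The interior of each meets at most $N/\rho^i$ lines, and these lines are listed.*

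We call this tree a *hierarchical cutting* with parameter $r$. Its lists have total size $O(Nr)$.

### 3.1 Visibility Counting: Relative Approximation

In this subsection we assume general position and $0<\delta\le1$.

#### 3.1.1 Solution 1: Sampling Colors

As in [4], we compute small views explicitly. For large views we sample entire colors, a familiar device in approximate colored counting (see [15]). Only a few sampled pieces contain the query point, so we can list them and remove repeated colors.

Let $K=(m^2/k)^{1/4}$. Put $K_j=2^jK$ for $j=0,\dots,J$, where $J$ is the first index with $K_J\ge n$, and put
$$\pi_j=\min\{1,\ 160/(\delta^2K_j)\}.$$
A *trial at scale $j$* selects each segment independently with probability $\pi_j$. It stores all pieces of the selected colors using Theorem 1(1) with space parameter $O(k)$. One-dimensional pieces can be ignored in general position.

On a query $p$, the trial returns $Y/\pi_j$, where $Y$ is the number of distinct colors among its pieces that contain $p$. There are two exceptions, in which it returns $\infty$:

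- More than $10\pi_j|C|$ pieces were selected. In this case no structure is built.
- More than $80\pi_jK_j$ selected pieces contain $p$.

We prepare $O(\log n)$ independent trials at each scale. Let $E_j$ be the median of their answers.

A query first runs the algorithm of Theorem 1(3) for $O(K\log n)$ time. Either this finds $m_p$, or we learn that $m_p>K$. In the second case we examine $j=J,J-1,\dots,0$, and return the first $E_j$ for which $E_j\ge K_j$ or $j=0$.

**Accuracy.** Suppose $m_p\le4K_j$. By Lemma 1, the expected number of selected pieces containing $p$ is at most $8\pi_jK_j$. By Markov's inequality, each exception has probability at most $1/10$.

The variable $Y$ is binomial with parameters $m_p$ and $\pi_j$. If $\pi_j=1$, then $Y=m_p$. Otherwise Chebyshev's inequality gives
$$\Pr\{|Y/\pi_j-m_p|>\delta K_j/2\}\le\frac{4K_j/\pi_j}{\delta^2K_j^2/4}=\frac1{10}.$$
So a trial has error at most $\delta K_j/2$ with probability at least $7/10$. By Chernoff's bound, with high probability,
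$$m_p\le4K_j\quad\Longrightarrow\quad|E_j-m_p|\le\delta K_j/2.\tag{1}$$
The arrangement of the pieces has $O(m^2)$ faces. By a union bound, (1) holds with high probability for all $p$ and $j$ at once.

The hypothesis of (1) holds at scale $J$. If it holds at scale $j$ and we continue, then $m_p<2K_j=4K_{j-1}$, so it holds at the next scale. When we stop, $m_p\ge K_j/2$, either by (1) or because $j=0$. The error is therefore at most $\delta m_p$.

**Space, preprocessing and query time.** There are $O(\log^2n)$ trials, each with size and construction time $O_\epsilon(k)$. Each stores $O(m/(\delta^2K))$ pieces and lists $O(\delta^{-2})$ of them per query. Since $m/(K\sqrt k)=K$, its query time is $O_\epsilon(\delta^{-2}K)$.

**Theorem 3.** *Let $S$ be in general position, and let $m\le k\le m^2$ and $0<\delta\le1$. There is a data structure such that:*

1. *its size and construction time are $O_\epsilon(k)$,*
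2. *its query time is $O_\epsilon(\delta^{-2}(m^2/k)^{1/4})$, and*
3. *with high probability, its answers satisfy $|m'_p-m_p|\le\delta m_p$ for all query points $p$ in general position simultaneously.*

**Example.** With space $O_\epsilon(m)$, the query time is about $m^{1/4}$, compared with $m^{1/2}$ in [11] and $m^{1/3}$ in [4].

We next give evidence that $1/4$ is the right exponent. Hopcroft's problem asks whether any of $M$ points lies on any of $N$ lines. It can be solved in time $O((MN)^{2/3})$ plus near-linear terms [6]. Suppose the lines have $K$ slopes and $M=N^2/K^3$. Then the other natural method, $K$ binary searches per point, is no faster, because $MK=(MN)^{2/3}$.

**Proposition 1.** *Fix $0<\alpha<1$ and $\eta>0$. Suppose $m_p$ can be approximated within a constant factor with construction time $O(m^{1+\alpha-\eta})$ and query time $O(m^{(1-\alpha)/4-\eta})$. Then the above instances with $K=N^{(1-\alpha)/(3+\alpha)}$ can be solved in time $O((MN)^{2/3-\eta'})$ for some $\eta'>0$.*

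*Proof.* We amplify the pinhole construction of [11]. After a projective map, each line passes through one of $K$ points $v_i$ on the $y$-axis, and no input point lies on this axis. By symmetry it suffices to treat the points to its left.

Let $\gamma$ be infinitesimal and $c$ a large constant. The scene has three parts:

- A *wall* runs along the axis past the extreme $v_i$, with a gap of length $\gamma^2$ centered at each $v_i$.
- Halfway between consecutive $v_i$, a horizontal *shelf* spans $\gamma^2\le x\le3\gamma$.
- Each line has a *cluster* of $cK$ horizontal segments spanning $\gamma\le x\le2\gamma$. Their heights are within $\gamma^3$ of the height of the line at $x=\gamma$.

A point on a line sees the whole cluster of that line. Now consider a point on no line. Its view through a gap reaches $x=\gamma$ in an interval of length $O(\gamma^2)$, at distance $\Omega(\gamma)$ from every cluster. It therefore sees at most two cluster segments per gap, and at most $4K$ segments in all. For large $c$, the approximation distinguishes the two cases.

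A cluster endpoint sees $O(1)$ endpoints, because the neighboring cluster segments and shelves block the others. Hence $m=O(KN)$. To reach general position, shorten the cluster segments by much smaller amounts so that their endpoints are in strictly convex position. The blocking then occurs at interior points, so it survives a still smaller perturbation.

Finally, $K=(KN)^{(1-\alpha)/4}$ and $MK=(KN)^{1+\alpha}=(MN)^{2/3}$. Writing down the scene, building the structure and making $M$ queries each take polynomially less time than this. ∎

#### 3.1.2 Solution 2: Sampling Endpoints

Now let $n\le k\le n^2$, so that there may be no room for $C$. Store the structure of Lemma 2(1), and let $\tau=O_\epsilon(n/\sqrt k)$ be the cost of one operation. Sample each endpoint independently with a probability $\pi$ chosen below. Put $\lambda=\lceil c\,\delta^{-2}\log n\rceil$ for a large constant $c$.

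Order the sectors of $p$ by starting direction, measured from the positive $x$-axis. Call a colored sector *leading* if it is the first of its color. There are exactly $m_p$ leading sectors, and at most $2m_p$ sectors in all. A query proceeds as follows.

1. Take up to $\lceil\lambda/\pi\rceil$ steps around $p$. If this completes the circle, return the exact count.
2. Find the set $Z$ of colored sectors that start at sampled endpoints. Apply Lemma 3 to the set $T$ of their colors.
3. Draw $\lambda$ members of $Z$ independently and uniformly. Return $f|Z|/\pi$, where $f$ is the fraction of draws that are leading.

To test a member $z$ of color $s$, first check whether an earlier member of $Z$ has color $s$. If so, $z$ is not leading. Otherwise, step through all arcs of color $s$. By Lemma 3, this finds every sector of color $s$ and so decides the question.

**Accuracy.** If stage 2 is reached, then $\pi m_p=\Omega(\lambda)$. Let $Y$ be the number of leading sectors in $Z$. By Chernoff's bound, with high probability,
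$$|Y-\pi m_p|\le\delta\pi m_p/3\qquad\text{and}\qquad |Z|\le3\pi m_p.$$
Then $Y/|Z|\ge2/9$. A second application of Chernoff's bound puts $f$ within a factor $1\pm\delta/3$ of $Y/|Z|$. The answer is thus within a factor $1\pm\delta$ of $m_p$.

**Query time.** Imagine testing every member of $Z$. Each color's arcs would be traversed only once, and each direction lies in at most three arcs. The total would be $O(m_p+|Z|)$ steps. Since $|Z|\ge Y\ge2\pi m_p/3$, a random member costs $O(1/\pi)$ steps in expectation. The unlikely event that these estimates fail contributes negligibly, since any test takes $O(n)$ steps.

Stages 1 and 3 therefore take $O(\tau\lambda/\pi)$ expected time. There are two ways to carry out stage 2.

- Shoot a ray toward each sampled endpoint, and take one step if it is visible. This costs $\tilde O(\pi n\tau)$. We choose $\pi=n^{-1/2}$.
- Store in angular order the $O(n)$ pieces of each sampled apex, found by a rotational sweep. This takes $\tilde O(\pi n^2)$ space and preprocessing time, and stage 2 then costs $\tilde O(\pi n)$. We choose $\pi=\min\{k^{-1/4},k/n^2\}$.

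Taking the better choice gives the following.

**Theorem 4.** *Let $S$ be in general position, and let $n\le k\le n^2$ and $0<\delta\le1$. There is a data structure such that:*

1. *its expected size and construction time are $O_\epsilon(k)$,*
2. *its expected query time is*
$$O_\epsilon\left(\delta^{-2}\min\left\{\frac{n^{3/2}}{k^{1/2}},\ \frac{n}{k^{1/4}}+\frac{n^3}{k^{3/2}}\right\}\right),$$
3. *for each query point $p$ in general position, its answer satisfies $|m'_p-m_p|\le\delta m_p$ with high probability.*

**Example.** For fixed $\delta$, Theorems 3 and 4 together give query time $O_\epsilon(n/k^{1/4})$ for all $n^{8/5}\le k\le n^4$.

### 3.2 Visibility Counting: Exact Answers

We no longer assume general position. Let $q=m/\sqrt k$. We will choose $O(k)$ reference points and will need $O(q)$ of the numbers $c_s(a)$ at each reference point $a$. Storing them directly takes a factor $q$ too much space, so we first show how to compress them.

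#### 3.2.1 Storing Many Views

Let $G$ be a collection of $N$ colored closed segments. Let $H$ be a set of nonvertical lines, no three concurrent and none through an endpoint of $G$. Suppose each $\ell\in H$ has a fixed set $T_\ell$ of $O(q)$ colors.

A *hint* for $\ell$ is a family of $O(q)$ colored open intervals of the $x$-axis with two properties. First, each point lies in $O(1)$ of them. Second, whenever $\ell$ crosses a segment of color $s\in T_\ell$, the abscissa of the crossing lies in an interval of color $s$.

**Lemma 4.** *Let $q\ge1$ and $B=N+N^2/q^2+|H|=n^{O(1)}$. There is a structure of size $\tilde O(B)$ and construction time $\tilde O(qB)$ that does the following in $\tilde O(q)$ time. Given $\ell\in H$, the set $T_\ell$ and a hint, it returns, for every $s\in T_\ell$, the number of segments of color $s$ that cross $\ell$.*

*Proof.* If $N\le q$, scan $G$.

*Case $q<N\le q^2$.* Put $r=N/q$, so that $r\le q$ and $r^2\le N$. We work in rounds, in the spirit of [13]. Each round serves at least half of the set $H'$ of lines not yet served. When $|H'|\le r$, we store the remaining answers explicitly, using $O(rq)=O(N)$ space and $\tilde O(qN)$ time.

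In a round, build a hierarchical cutting of $H'$ with parameter $r$. Translate it by a generic infinitesimal vector, so that no endpoint of $G$ and no crossing of a line with a segment lies on a cell boundary. A line that newly enters a cell must have contained one of its vertices or edges. There are $O(1)$ such lines per cell. Since $|H'|>r$, a cell at level $i$ still meets $O(|H'|/\rho^i)$ lines.

The *load* of a line is the number of cells it meets, plus the number of endpoints of $G$ in the leaves it meets. The average load over $H'$ is
$$O\Big(\sum_i\rho^{2i}\rho^{-i}+N/r\Big)=O(r+N/r)=O(q).$$
The round serves the lines whose load is at most twice the average. Each of them records which round serves it.

Store a segment $g$ at a cell $\sigma$ if $g$ meets $\sigma$ and has an endpoint in the parent of $\sigma$, but none in $\sigma$. Each segment is stored at $O(\log n)$ cells. In addition, each leaf lists the segments that have an endpoint in it.

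A segment stored at $\sigma$ forms a chord of $\sigma$, described by two positions on the boundary. This chord crosses $\ell$ exactly when its ends lie on opposite sides of $\ell$. Each side meets the boundary in $O(1)$ arcs. Hence a two-dimensional range tree for each color present at $\sigma$ counts that color's crossing chords in $\tilde O(1)$ time.

A round uses $\tilde O(N)$ space once the lists of lines are discarded, and takes $\tilde O(N+|H'|r)$ time. There are $O(\log n)$ rounds.

To answer a query, visit the cells that $\ell$ meets in its round. At each such cell $\sigma$, let $I_\sigma$ be the projection of $\ell\cap\sigma$ onto the $x$-axis. Query the range tree once for each color that has a hint interval overlapping $I_\sigma$. At a leaf, also scan the listed segments and count their crossings inside that leaf.

To see that this is correct, consider a crossing of $\ell$ with a segment $g$ whose color is in $T_\ell$. Follow the root-to-leaf path of cells that contain the crossing. If the leaf contains an endpoint of $g$, then the scan counts the crossing. Otherwise $g$ is stored at exactly one cell of the path, the first that contains neither endpoint. The hint guarantees that its color is queried there. In both cases the crossing is counted exactly once.

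It remains to bound the number of overlapping pairs of a cell interval and a hint interval. On one level, the intervals $I_\sigma$ have disjoint interiors. Charge each pair to the member that starts later, breaking ties arbitrarily. Each interval receives $O(1)$ charges on that level. So there are $O(q)$ pairs per level, and a sweep finds them. The query time is $\tilde O(q)$.

*Case $N>q^2$.* Dualize, so that the endpoints become $2N$ lines and $H$ becomes a set of points, none on these lines. Build a hierarchical cutting with parameter $r=2N/q^2$. Assign each point to one leaf that contains it.

Call a segment *undecided* at a cell if one of its two lines meets the interior of the cell. Otherwise it crosses all or none of the lines of $H$ assigned below that cell. At each cell, store by color the number of segments that first become decided there and cross all these lines. These tables have total size $O(Nr)=O(N^2/q^2)$.

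Each of the $O(r^2)$ leaves has at most $q^2$ undecided segments. Apply the earlier cases to these segments and the lines assigned to the leaf. The hints remain valid for subsets of $G$. The total size is $\tilde O(r^2q^2+|H|)=\tilde O(B)$, and the construction time is $\tilde O(qB)$. A query adds the answer from its leaf to $O(q)$ table entries at each cell on its path. ∎

**Lemma 5.** *Let $q\ge1$, and let $A$ be a collection of $n^{O(1)}$ free points. Suppose each $a\in A$ has a fixed set $T_a$ of $O(q)$ segments. Put $B=m+m^2/q^2+|A|$. There is a structure of size $\tilde O(B)$ and construction time $\tilde O(qB)$ that, given $a$ and $T_a$, returns $c_s(a)$ for all $s\in T_a$ in $\tilde O(q)$ time.*

*Proof.* Choose generic axes, so that no segment is vertical and no point of $A$ has the abscissa of an endpoint. Split each piece along the vertical line through its apex. We treat the pieces that lie to the left of their apex. The others are symmetric.

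For a piece $\Delta$, let $X$ be its projection onto the $x$-axis. Let $W$ be the union of the lines through its apex that meet it. Then $a\in\Delta$ if and only if:

1. $x(a)\in X$;
2. if $\Delta$ has a base whose projection contains $x(a)$, then $a$ is on the apex side of the base; and
3. $a\in W$.

We handle conditions 1 and 2 with two segment trees. One stores the part of each $X$ covered by the projection of the base, and the other stores the rest. The bases at a node of the first tree span its slab and do not cross, since they lie on elements of $S$. Sort them vertically, separating those whose apex is above from those whose apex is below. Condition 2 then selects a prefix or a suffix, which we decompose using a balanced tree.

This gives families $F$ of pieces with $\sum_F|F|=O(m\log^2n)$. For each $a$, the pieces satisfying conditions 1 and 2 form a disjoint union of $O(\log^2n)$ families. Let $A_F$ be the set of points that use $F$.

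For condition 3, apply the duality in which a line becomes a point whose abscissa is its slope. If $v$ is the apex, the lines forming $W$ become an open interval or a single point $W^*$ on the dual line $v^*$. We have $a\in W$ exactly when $a^*$ meets $W^*$. The abscissa of the intersection is the slope of $av$.

Apply Lemma 3 to $a$ and $T_a$. Restrict the arcs to rightward directions, convert them to intervals of slopes, and widen them infinitesimally to open intervals. In a family used by $a$, every intersection with $a^*$ comes from a piece containing $a$. So these intervals form a hint, which we can recompute during a query.

Since $A$ is finite, we can replace each $W^*$ by a closed bounded segment that meets the same lines $a^*$, and meets them in its interior. To do so, shrink open intervals infinitesimally, grow points infinitesimally, and truncate unbounded intervals beyond all intersections. A much smaller perturbation of the lines $a^*$ then puts them in general position, while preserving both the crossings and the hints.

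Now apply Lemma 4 to every family, with the lines dual to $A_F$. Since $|F|=O(m)$,
$$\sum_F\big(|F|+|F|^2/q^2+|A_F|\big)=\tilde O(B).$$
A query adds the answers from $O(\log^2n)$ families. ∎

#### 3.2.2 The Data Structure

Membership in a piece is determined by a point's position with respect to at most three lines, where the possible positions are on the line and on either side of it. Let $L$ be the multiset of these $O(m)$ lines. Build a hierarchical cutting of $L$ with parameter $r=\max\{1,|L|/q\}$. It has $O(k)$ cells.

Split each leaf into its relatively open *faces*: its interior, edges and vertices. A line *crosses* a face if it meets the face without containing it. Such a line meets the interior of the leaf, so at most $q$ lines cross any face.

For a face $f$, let $C_f$ be the pieces with a defining line that crosses $f$, and let $T_f$ be their colors. Every other piece contains all of $f$ or none of it.

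Choose a reference point $a_f\in f$ and store
$$d_f=|\{s:c_s(a_f)>0\}|.$$
If $a_f$ is not free, then every $c_s(a_f)$ is zero. Apply Lemma 5 to the free reference points and their sets $T_f$. Finally, store the points dual to $L$ using Theorem 1(2). The sets $C_f$ and $T_f$ are not kept.

**Query time.** Descend the cutting to find a face $f$ containing $p$. The lines crossing $f$ dualize to a polygonal region of constant complexity. So $O(1)$ reporting queries recover $C_f$ and $T_f$ in $\tilde O(q)$ time.

Lemma 5 gives $c_s(a_f)$ for all $s\in T_f$. With brackets denoting indicators, compute
$$c_s(p)=c_s(a_f)+\sum_{\Delta\in C_f\text{ of color }s}\big([p\in\Delta]-[a_f\in\Delta]\big).$$
For $s\notin T_f$ we have $c_s(p)=c_s(a_f)$. By Lemma 1,
$$m_p=d_f+\sum_{s\in T_f}\big([c_s(p)>0]-[c_s(a_f)>0]\big).$$
The total time is $\tilde O(q)$.

**Space.** The structure has size $\tilde O(m+m^2/q^2+k)=\tilde O(k)$.

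**Preprocessing time.** Since $qk=m\sqrt k\ge m^{3/2}$, everything except the numbers $d_f$ is built in $\tilde O(qk)$ time by the results above.

To compute the $d_f$, replace each line of $L$ by two infinitesimal translates, one on each side. No reference point lies on a new line, and its sides with respect to the new lines determine which pieces contain it. Build a hierarchical cutting of the new lines with parameter $r$, and assign each reference point to a leaf containing it.

Traverse depth first the cells that have a reference point assigned below them. A piece becomes *settled* at the first cell on the current path whose interior meets none of its new lines. It then contains all or none of the reference points below that cell. Maintain, for each color, the number of settled pieces containing those points. Also maintain the number of nonzero counters.

Entering or leaving a cell takes time proportional to its parent's list, for a total of $O(mr)=O(qk)$. At a leaf, we obtain each $d_f$ by testing the $O(q)$ unsettled pieces. This also takes $O(qk)$ time in total.

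**Theorem 5.** *Let $S$ be any set of pairwise disjoint segments, and let $m\le k\le m^2$. There is a data structure such that:*

1. *its size is $\tilde O(k)$,*
2. *its construction time is $\tilde O(m\sqrt k)$, and*
3. *it returns $m_p$ exactly, for every free point $p$, in $\tilde O(m/\sqrt k)$ worst-case time.*

**Example.** If $m=O(n)$, exact counting takes $\tilde O(n)$ space and $\tilde O(\sqrt n)$ query time.

#### 3.2.3 Lower Bounds

The tradeoff in Theorem 5 is the standard one for halfplane range counting on $m$ points [13]. That problem, in dual form, is a special case of ours.

**Proposition 2.** *Given $N$ distinct nonvertical lines and a bounded query region, one can construct, after a shear, a scene with $m=O(N)$ in which every point $p$ of the region satisfies*
$$m_p=N+(\text{number of lines strictly below }p).$$

*Proof.* Shear so that all slopes are positive. Choose a vertical line far enough to the right that the lines cross it at distinct points $v_i$, all higher than the query region. From each $v_i$, draw a horizontal unit segment to the right. Just above this shelf, place a tiny vertical target whose top lies on line $i$, infinitesimally to the right of $v_i$.

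The point $p$ sees every shelf. It sees target $i$ exactly when its line of sight to the top passes above $v_i$, that is, when $p$ is strictly above line $i$.

The shelves span a vertical strip that contains the whole scene. So two endpoints with a shelf at a height strictly between them do not see each other. Hence $m=O(N)$. ∎

The construction time is explained by matrix multiplication, as it is for colored orthogonal range counting [12]. The task here is to realize the reduction with a sparse visibility graph.

**Proposition 3.** *Fix $0\le\beta<1/2$ and $\eta>0$. Suppose Problem 2 can be solved with construction time $O(m^{2-\beta-\eta})$ and query time $O(m^\beta)$. Then a combinatorial reduction multiplies two $N\times N$ Boolean matrices in time $O(N^{3-\zeta})$, where $\zeta=\min\{\eta/2,\,1/2-\beta\}$.*

*Proof.* Let $U\le N$, and let $X_1,\dots,X_N,Y_1,\dots,Y_N$ be subsets of $\{1,\dots,U\}$. We build a scene that reveals every $|X_i\cup Y_j|$, and hence every $|X_i\cap Y_j|$.

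Put $D=100N^2$, $\gamma=D^{-2}$ and $h_c=D+10c$ for $1\le c\le U$. The scene has four parts:

- The *wall* is $\{D\}\times[-3D,3D]$, with an open gap of radius $\gamma$ at each height $\pm h_c$.
- The *shelves* are $[D-1,D-\gamma]\times\{\pm(h_c-5)\}$.
- The *targets* are $t_c=\{D+c/(10U)\}\times[-h_c-1,h_c+1]$.
- The *blockers* are vertical segments of length $1/D$ on the line $x=D-1$. There is one centered at height $b^+_{ic}$ whenever $c\notin X_i$, and one at height $b^-_{jc}$ whenever $c\notin Y_j$, where
$$b^+_{ic}=h_c-1-\frac{10c-2i}{D},\qquad b^-_{jc}=-h_c+1+\frac{10c+2j}{D}.$$

Let $p_{ij}=(j-i,\,i+j)$. The lines from $p_{ij}$ to $(D,h_c)$ and $(D,-h_c)$ have slopes
$$1+\frac{10c-2i}{D+i-j}\qquad\text{and}\qquad-1-\frac{10c+2j}{D+i-j}.$$
So every ray through the corresponding gap meets $x=D-1$ within distance
$$\frac{12N^2}{D(D-N)}+\gamma<\frac1{2D}$$
of $b^+_{ic}$ or $b^-_{jc}$, respectively. If that blocker is present, the ray stops. Otherwise it misses all blockers and shelves, passes beyond the ends of $t_1,\dots,t_{c-1}$, and hits $t_c$.

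Thus $p_{ij}$ sees $t_c$ exactly when $c\in X_i\cup Y_j$. The targets lie behind everything else. So $|X_i\cup Y_j|$ is the difference between the counts at $p_{ij}$ in the scenes with and without the targets.

Both scenes have $m=O(NU)$, for the following reasons.

- Among the collinear blocker endpoints, only consecutive ones are adjacent.
- The $O(U)$ other endpoints span $O(U^2)$ edges.
- A blocker endpoint sees the ends of only its neighboring shelves. It also sees only $O(1)$ wall endpoints. Indeed, a segment from it to the edge of another gap spans a height of at most $4D$. It therefore meets an intervening shelf at $x\le D-1/D$.
- Through one gap, a target endpoint sees an interval of length at most $2\gamma(1+10U)<1/D$ on the blocker line. This contains at most one blocker endpoint, giving $O(U^2)$ further edges.

Now choose $U$ so that $U=\Theta(\mu^{\beta+\zeta})$, where $\mu=NU$. We can take $U\le N$ because $\beta+\zeta\le1/2$. Writing down the scenes, preprocessing them and making $2N^2$ queries takes time
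$$O(\mu+\mu^{2-\beta-\eta}+N^2\mu^\beta)=O(N^2U\mu^{-\zeta}).$$
This multiplies an $N\times U$ matrix by a $U\times N$ matrix. A square product consists of $\lceil N/U\rceil$ such products, for a total time of $O(N^3\mu^{-\zeta})=O(N^{3-\zeta})$. ∎

No truly subcubic combinatorial algorithm for Boolean matrix multiplication is known; see [8] for recent progress. For query time $\tilde O(m^\beta)$, Theorem 5 has construction time $\tilde O(m^{2-\beta})$, which matches Proposition 3.

## 4 Summary and Conclusions

With the space used in [11], one can have either a $(1+\delta)$-approximation in the square root of the query time, or the exact answer in the same query time. The first needs no extra preprocessing. The second does, at least for combinatorial algorithms under the usual hypothesis on Boolean matrix multiplication.

Our lower bounds are reductions, and none is unconditional. Proposition 1 is the weakest, because it starts from a special case of Hopcroft's problem. We do not know a matching reduction from the general case.

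When $m=\Theta(n^2)$, we do not obtain exact answers with subquadratic space and sublinear query time. Fischer et al. [9] ask for such bounds even for testing a single segment. It also remains open whether a relative approximation is possible with $\tilde O(n)$ space and $n^{1-\Omega(1)}$ query time.
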